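\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\esssup}{\operatornamewithlimits{ess\,sup}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{Product Hardy Spaces and Endpoint Estimates with Matrix Weights}
\author{Claude}
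\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Gundy--Stein theorem with matrix weights: maximal functions and square functions define the same product Hardy space for all $0<p<\infty$, in any number $k$ of parameters, and for every weight in Volberg's matrix $A_\infty$ class over rectangles. From this we derive $H^1$ and $L\log^{k-1}L$ estimates for product singular integrals with matrix $A_1$ weights.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the theory of \emph{matrix weights on product spaces}, in the range where $L^p$ has to be replaced by a Hardy space. Let $\R^n=\R^{n_1}\times\dots\times\R^{n_k}$. A \emph{rectangle} is a product of axis-parallel cubes $Q_i\subset\R^{n_i}$. A \emph{matrix weight} is a measurable function $W$ on $\R^n$ whose values are positive definite $d\times d$ matrices. We treat the weight as a multiplier, so that a function $f\colon\R^n\to\CC^d$ is measured by $\|Wf\|_{L^p}$.

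For $t\in(0,\infty)^k$ let $u(\cdot,t)=e^{t_1^2\Delta_1}\cdots e^{t_k^2\Delta_k}f$ be the heat extension of a tempered distribution $f$. Write $\nabla_*u=(t_1\nabla_1)\otimes\dots\otimes(t_k\nabla_k)u$ and $\Gamma(x)=\{(y,t)\colon |x_i-y_i|<t_i \text{ for all } i\}$. The \emph{nontangential maximal function} and the \emph{area integral} are
\begin{align*}
N_Wf(x)&=\sup_{(y,t)\in\Gamma(x)}|W(x)u(y,t)|,\\
S_Wf(x)&=\Big(\iint_{\Gamma(x)}|W(x)\nabla_*u(y,t)|^2\prod_{i=1}^k\frac{\ud y_i\ud t_i}{t_i^{n_i+1}}\Big)^{1/2}.
\end{align*}
Without weights, the comparability of such functions in $L^p$ is the basic theorem on Hardy spaces. It is due to C.~Fefferman, Stein \cite{FS72} in one parameter and to Gundy, Stein \cite{GS} in the product case; see also Merryfield \cite{Merryfield}. Gundy, Wheeden \cite{GW} proved the one-parameter result for scalar $A_\infty$ weights.

The matrix counterpart of $A_\infty$ is the class $\calA_{p,\infty}$ of Volberg \cite{Volberg}, which we take over rectangles. Our first result is the Gundy--Stein theorem for this class. It also involves the radial maximal function $N_W^+$, the grand maximal function $N_W^*$ and the Littlewood--Paley function $g_W$. All definitions are in Section \ref{sec:def}.

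\begin{thm}\label{thm:GS}
Let $p\in(0,\infty)$ and $W\in\calA_{p,\infty}$. If $f\in\calS'(\R^n;\CC^d)$ vanishes weakly at infinity, then
$$
\|N_W^+f\|_{L^p}\sim\|N_Wf\|_{L^p}\sim\|N_W^*f\|_{L^p}\sim\|S_Wf\|_{L^p}\sim\|g_Wf\|_{L^p}.
$$
\end{thm}

We set $\|f\|_{H^p(W)}=\|N_Wf\|_{L^p}$, and write $H^p$ when $d=1$ and $W=1$. Our second result concerns singular integrals. Call a bounded linear operator $T$ on $L^2(\R^n)$ \emph{admissible} if the following hold for $f\in C_c^\infty(\R^n)$.
\begin{enumerate}[(T1)]
\item $\|Tf\|_{L^q(w)}\le C\|f\|_{L^q(w)}$ for all $q\in(1,\infty)$ and all scalar $A_1$ weights $w$ over rectangles, where $C$ depends on $w$ only through an upper bound for $[w]_{A_1}$.
\item $\|Tf\|_{L^{p_0}}\le C\|f\|_{H^{p_0}}$ for some $p_0\in(0,1)$.
\end{enumerate}
Every $L^2$ bounded bi-parameter Journ\'e operator \cite{Journe}, paraproducts allowed, is admissible. Here (T2) is in R.~Fefferman \cite{Fef87} and (T1) is in \cite{Fef88,HPW}. For every $k$, smooth Marcinkiewicz multipliers are admissible by Theorem \ref{thm:mult}. We let $T$ act componentwise, and we denote the \emph{strong Christ--Goldberg maximal function} by
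$$
M_Wh(x)=\sup_{R\owns x}\fint_R|W(x)W(y)^{-1}h(y)|\ud y .
$$

\begin{thm}\label{thm:end}
Let $W\in\calA_1$, let $T$ be admissible and let $f\in L^2(\R^n;\CC^d)$. Then $\|WTf\|_{L^1}\lesssim\|f\|_{H^1(W)}$, and for every $\lambda>0$
$$
|\{|WTf|>\lambda\}|+|\{M_W(Wf)>\lambda\}|
\lesssim\int_{\R^n}\frac{|Wf|}{\lambda}\log^{k-1}\Big(e+\frac{|Wf|}{\lambda}\Big)\ud x.
$$
\end{thm}

The power $k-1$ cannot be lowered; see Remark \ref{rem:sharp}.

In one parameter, matrix weighted Hardy spaces were introduced by Bu, Chen, Yang, Yuan \cite{BCYY}. Their maximal and atomic characterizations were extended to $\calA_{p,\infty}$ by Chen, Yang, Yuan, Zeng \cite{CYYZ}. The one-parameter weak type $(1,1)$ estimate is due to Muckenhoupt, Wheeden \cite{MW} for scalar weights on the line, and to Cruz-Uribe, Isralowitz, Moen, Pott, Rivera-R\'ios \cite{CIMPR} for matrix weights.

In two parameters, for $1<p<\infty$ and matrix $\calA_p$ weights, the strong type bounds for $M_W$ and for Journ\'e operators are due to Vuorinen \cite{Vuorinen}, the latter building on Domelevo, Kakaroumpas, Petermichl, Soler i Gibert \cite{DKPS}. Theorem \ref{thm:end} supplies the endpoint $p=1$ of these bounds. Bu, Chen, Hyt\"onen, Yang, Yuan \cite{BCHYY} recently developed multi-parameter Littlewood--Paley theory for all $0<p<\infty$. They work with the class $\calA_p$, which for $d=1$ and $p\le1$ means $W^p\in A_1$, and expressly leave $A_\infty$ weights aside. For $p>1$ and $W\in\calA_p$ these works identify both $\|N_Wf\|_{L^p}$ and $\|g_Wf\|_{L^p}$ with $\|Wf\|_{L^p}$. Outside that case, as far as we know, the comparison of the two was open for $k,d\ge2$, even when $p=1$ and $W\in\calA_1$.

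The scalar product theory starts from the observation that $u$ is bounded on the cones over a set where its maximal function is bounded. With a matrix weight, each cone carries its own norm $|W(x)\,\cdot\,|$, and these norms need not be comparable even after rescaling. In one parameter this can be handled by stopping times, which are not available for rectangles.

We proceed by sorting the rectangles according to the norm that $W$ induces on them. The norms are taken from a fixed net $\calB$ of positive definite matrices. For each $B\in\calB$ the function $\|WB^{-1}\|$ is a scalar weight, so scalar estimates can be iterated over the parameters. Lemma \ref{lem:overlap} shows that the different classes of rectangles overlap so little that these estimates can be summed over $\calB$ without loss. Within each class we use Merryfield's inequality to bound square functions, and atoms in the manner of Chang, R.~Fefferman \cite{CF} to bound maximal functions. This gives Theorem \ref{thm:mod}, an Orlicz version of Theorem \ref{thm:GS}. Theorem \ref{thm:end} is deduced from it in Section \ref{sec:end}. Without weights, the use of product atoms for $L\log L$ estimates goes back to R.~Fefferman \cite{Fef86}; see also \cite{CLLP}.

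\section{Definitions and Background}\label{sec:def}

Implicit constants may depend on dimensions, exponents, fixed kernels and $T$. They depend on $W$ only through an upper bound for its characteristic.

\subsection{Rectangles and scalar estimates}
We write $|E|$ for Lebesgue measure, $\|A\|$ for the operator norm of a matrix, and $\tau R$ for the concentric dilate of $R$. Let $\N=\{0,1,\dots\}$ and $|l|=\sum_i l_i$ for $l\in\N^k$. For $j\in\Z^k$ put $2^jx=(2^{j_1}x_1,\dots,2^{j_k}x_k)$, and let $\calD_j$ consist of the dyadic rectangles with side lengths $2^{-j_i}$. Set $\calD=\bigcup_j\calD_j$. The \emph{shadows} of $\calU\subset\calD$ are
$$
\sh_\tau\calU=\bigcup_{R\in\calU}\tau R\quad(\tau\ge1),\qquad \sh\calU=\sh_1\calU.
$$
We normalize dilations by $D_t\eta(x)=\eta(x_1/t_1,\dots,x_k/t_k)\prod_it_i^{-n_i}$, and write $\eta_j$ for $D_t\eta$ with $t_i=2^{-j_i}$. Also $\frac{\ud t}{t}=\prod_i\frac{\ud t_i}{t_i}$.

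Let $M$ be the scalar strong maximal operator and $M_rh=M(|h|^r)^{1/r}$. Scalar $A_q$ classes are taken over rectangles. We use the following classical facts, where $1<q,r<\infty$; see \cite{FS82,GR}. The operator $M$ is bounded on $L^q(w)$ for $w\in A_q$, and on $L^q(\ell^r)$. In particular
\begin{equation}\label{eq:shadow}
|\sh_\tau\calU|\lesssim\tau^{2n}|\sh\calU|.
\end{equation}
If $\theta=\theta^1\otimes\dots\otimes\theta^k$, where each $\theta^i\in C_c^\infty(\R^{n_i})$ has integral zero, then
\begin{equation}\label{eq:LP}
\Big\|\sum_j\theta_j*b_j\Big\|_{L^q}\lesssim\Big\|\Big(\sum_j|b_j|^2\Big)^{1/2}\Big\|_{L^q}.
\end{equation}
We also need the Jessen--Marcinkiewicz--Zygmund inequality in the form (see \cite{Fava})
\begin{equation}\label{eq:JMZ}
|\{Mh>\lambda\}|\lesssim\int\frac{|h|}{\lambda}\log^{k-1}\Big(e+\frac{|h|}\lambda\Big).
\end{equation}

\subsection{Matrix weights}
The classes $\calA_{p,\infty}$ and $\calA_1\subset\calA_{1,\infty}$ are defined, respectively, by the finiteness of the characteristics
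\begin{gather*}
\sup_R\fint_R\log^+\Big(\fint_R\|W(x)W(y)^{-1}\|^p\ud x\Big)\ud y,\\
\sup_R\esssup_{y\in R}\fint_R\|W(x)W(y)^{-1}\|\ud x.
\end{gather*}
For cubes, the first condition is equivalent to Volberg's condition on $W^p$; see \cite[Section 3]{BHYY}. For each rectangle $R$ we fix a \emph{reducing operator} \cite{Goldberg,FR04}. This is a positive definite matrix $W_R$ such that
$$
|W_Rv|\sim_{d,p}\Big(\fint_R|W(x)v|^p\ud x\Big)^{1/p},\qquad v\in\CC^d.
$$
The $\calA_{p,\infty}$ condition then reads $\fint_R\log^+\|W_RW^{-1}\|\lesssim1$. The next lemma is the rectangular form of results from \cite{BHYY}.

\begin{lem}\label{lem:weights}
Let $W\in\calA_{p,\infty}$. There are $s>p$, $q_0>1$ and $\varepsilon,\beta>0$ such that
\begin{enumerate}[(i)]
\item $\fint_R\|WW_R^{-1}\|^s\lesssim1$, and $\|WA\|^s\in A_{q_0}$ uniformly in the invertible matrix $A$;
\item $\fint_R\|W_RW^{-1}\|^\varepsilon\lesssim1$;
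\item $\|W_RW_{R'}^{-1}\|+\|W_{R'}W_R^{-1}\|\lesssim(|R'|/|R|)^\beta$ whenever $R\subset R'$.
\end{enumerate}
\end{lem}

\begin{proof}
Every rectangle is the image of a cube under a dilation that maps all cubes to rectangles. Hence the classical self-improvement of $A_\infty$ and the John--Nirenberg inequality hold over rectangles.

For $v\ne0$ let $w=|Wv|^p$. Since $|W_Rv|\le\|W_RW^{-1}\||Wv|$, we have $\fint_Rw\lesssim\exp\fint_R\log w$. So $w\in A_\infty$ uniformly in $v$. Thus $w$ lies in some $A_q$ and satisfies a reverse H\"older inequality with some exponent $s/p>1$. Together these give $w^{s/p}\in A_{q_0}$ with $q_0=1+(q-1)s/p$. Summing over the columns of $W_R^{-1}$, or of $A$, proves (i).

Next, $\|WW_R^{-1}\|^{-1}\le|W^{-1}v|/|W_R^{-1}v|\le\|W_RW^{-1}\|$. Therefore
$$
\fint_R\big|\log|W^{-1}v|-\log|W_R^{-1}v|\big|\lesssim1
$$
for all $R$ and $v\neq0$. The John--Nirenberg inequality gives $\fint_R|W^{-1}v|^\varepsilon\lesssim|W_R^{-1}v|^\varepsilon$. Summing over the columns of $W_R$ proves (ii).

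In (iii) the bound $\|W_RW_{R'}^{-1}\|^p\lesssim|R'|/|R|$ is immediate. By (i), (ii) and Chebyshev's inequality there is $x\in R$ with $\|W(x)W_R^{-1}\|\lesssim1$ and $\|W_{R'}W(x)^{-1}\|^\varepsilon\lesssim|R'|/|R|$. This gives the other bound.
\end{proof}

\subsection{Maximal functions and square functions}
Fix $\varphi\in\calS(\R^n)$ with $\int\varphi\ne0$. Fix $\psi\in\calS(\R^n)$ such that $\widehat\psi$ is supported in $\prod_i\{1/2\le|\xi_i|\le2\}$ and has no zeros in $\prod_i\{3/5\le|\xi_i|\le5/3\}$. Let $\calS_L$ be the set of $\eta\in\calS(\R^n)$ with $(1+|x|)^L|\partial^\alpha\eta(x)|\le1$ for $|\alpha|\le L$. Define
\begin{gather*}
N_W^+f(x)=\sup_{j\in\Z^k}|W(x)\varphi_j*f(x)|,\qquad
N_W^*f(x)=\sup_{\eta\in\calS_L,\ t}|W(x)D_t\eta*f(x)|,\\
g_Wf(x)=\Big(\sum_{j\in\Z^k}|W(x)\psi_j*f(x)|^2\Big)^{1/2}.
\end{gather*}
Here $L$ is any sufficiently large integer, depending on the weight and the exponents but not on $\varphi$ or $\psi$. Since $u(\cdot,t)$ is the convolution of $f$ with a dilated Gaussian,
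\begin{equation}\label{eq:trivial}
N_W^+f+N_Wf\lesssim N_W^*f,\qquad\text{and}\qquad N_Wf\lesssim M_W(Wf)\quad\text{if } f\in L^2.
\end{equation}
We say that $f$ \emph{vanishes weakly at infinity} if, for every $i$ and $\eta\in\calS(\R^{n_i})$, the convolution of $f$ with $D_{t_i}\eta$ in the $i$th variable tends to $0$ in $\calS'$ as $t_i\to\infty$. All $L^2$ functions have this property; see also Remark \ref{rem:vanish}.

We need two unweighted lemmas, and we prove them in the $k$-parameter form that we use. The first is an inequality of Str\"omberg, Torchinsky \cite{ST}. The argument follows Rychkov \cite{Rychkov}.

\begin{lem}\label{lem:ST}
Let $0<r\le1$ and $A>0$. If $L$ is large enough, then for $f\in\calS'(\R^n;\CC^d)$ and $\eta\in\calS_L$
$$
|\eta*f(0)|^r\lesssim I_{r,A}(f):=\sum_{l\in\N^k}2^{(n-A)|l|}\int\frac{|\varphi_l*f(z)|^r}{(1+|z|)^A}\ud z.
$$
\end{lem}

\begin{proof}
Let $1=\sum_{l\in\N^k}\zeta^l$ be a tensor product of smooth inhomogeneous dyadic partitions of unity, scaled so that $|\widehat\varphi(2^{-l}\xi)|\gtrsim1$ on the support of $\zeta^l$. On that support $1+|\xi|\gtrsim2^{|l|/k}$. With $\widehat{\kappa^l}=\widehat\eta\,\zeta^l/\widehat\varphi(2^{-l}\cdot)$ we get $\eta=\sum_l\kappa^l*\varphi_l$ in $\calS$, and $|\kappa^l(z)|\lesssim2^{-A|l|}(1+|z|)^{-A}$ for large $L$. This proves the case $r=1$.

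If $h=f(y+2^{-m}\cdot)$ with $y\in\R^n$ and $m\in\N^k$, a change of variables gives
\begin{equation}\label{eq:rescale}
I_{r,A}(h)\le2^{A|m|}(1+|y|)^AI_{r,A}(f).
\end{equation}
Let $P_\alpha(f)=\sup_{m,y}2^{-\alpha|m|}(1+|y|)^{-\alpha}|\varphi_m*f(y)|$. By the case $r=1$ and \eqref{eq:rescale}, we have $P_\alpha\lesssim I_{1,\alpha}\le P_\alpha^{1-r}I_{r,\alpha r}$. Hence
\begin{equation}\label{eq:apriori}
P_\alpha^r\lesssim_\alpha I_{1,\alpha}^r\lesssim_\alpha I_{r,\alpha r}\qquad\text{whenever }P_\alpha<\infty.
\end{equation}
It remains to show that $I_{r,A}(f)<\infty$ implies $P_{A/r}(f)<\infty$. Since $f$ is tempered, there is $\alpha\ge A/r$ such that $P_\alpha(h)<\infty$ for all $h$ as above. Then \eqref{eq:apriori} gives $|\varphi*h(0)|^r\lesssim_\alpha I_{r,A}(h)$, and \eqref{eq:rescale} finishes the proof.
\end{proof}

The second lemma is a heat equation version of Merryfield's inequality \cite{Merryfield}. Fix $\phi=\phi^1\otimes\dots\otimes\phi^k$, where $\phi^i\in C_c^\infty(B(0,1))$ is radial, non-negative and equal to $1$ on $B(0,1/2)$.

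\begin{lem}\label{lem:Merryfield}
If $E$ is a bounded measurable set and $|u|\le\Lambda$ on $\bigcup_{x\in E}\Gamma(x)$, then
$$
\iint|\nabla_*u(y,t)|^2\,(D_t\phi*1_E(y))^2\ud y\frac{\ud t}t\lesssim\Lambda^2|E|.
$$
\end{lem}

\begin{proof}
We may assume that $u$ is scalar and real. First let $k=1$, and let $\chi$ be real, bounded and compactly supported. Put $v=D_t\phi*\chi$ and $z=D_t(x\phi)*\chi$. Then $t\partial_tu=2t^2\Delta u$ and $t\partial_tv=-t\operatorname{div}z$. Integration by parts gives
\begin{align*}
-t\partial_t\int u^2v^2
&=4\int|t\nabla u|^2v^2+\int uv\,t\nabla u\cdot(8t\nabla v-4z)-2\int u^2\,t\nabla v\cdot z\\
&\ge\int|t\nabla u|^2v^2-C\int u^2|D_t\Psi*\chi|^2,
\end{align*}
where $\Psi=(\nabla\phi,x\phi)$ has integral zero. Thus, for $\delta>0$,
$$
\int_\delta^\infty\!\!\int|t\nabla u|^2v^2\ud y\frac{\ud t}t
\lesssim\int u(y,\delta)^2(D_\delta\phi*\chi)^2\ud y+\int_\delta^\infty\!\!\int u^2|D_t\Psi*\chi|^2\ud y\frac{\ud t}t.
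$$

For general $k$, restrict the integral to $t\in(\delta,\infty)^k$ and apply this inequality in each parameter in turn, with the other variables fixed. We obtain $2^k$ integrals of $u^2|D_t(\Xi^1\otimes\dots\otimes\Xi^k)*1_E|^2$. For each $i$, either $\Xi^i=\phi^i$ and $t_i=\delta$, or $\Xi^i=(\nabla\phi^i,x_i\phi^i)$ and we integrate against $\ud t_i/t_i$. The convolution vanishes outside $\bigcup_{x\in E}\Gamma(x)$, so $u^2$ can be replaced by $\Lambda^2$. By Plancherel's theorem each integral is at most $C\Lambda^2|E|$. Now let $\delta\to0$.
\end{proof}

\subsection{Orlicz modulars}
Given $0<p_-\le p_+<\infty$, let $\Phi(\lambda)=\min(\lambda^{p_-},\lambda^{p_+})$ and, for $F\ge0$,
$$
\rho(F)=\int\Phi(F)\sim\sum_{m\in\Z}\Phi(2^m)|\{F>2^m\}|.
$$
We have $\rho(cF)\le\max(c^{p_-},c^{p_+})\rho(F)$. If $0<r<\min(1,p_-)$, the vector-valued maximal inequality and Marcinkiewicz interpolation give
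\begin{equation}\label{eq:FS}
\rho\Big(\Big(\sum_j(M_rh_j)^2\Big)^{1/2}\Big)\lesssim\rho\Big(\Big(\sum_j|h_j|^2\Big)^{1/2}\Big).
\end{equation}

\begin{lem}\label{lem:sum}
Let $0<r_0<p_-\le p_+<r_1$. Suppose that $H_m\ge0$ and $\int H_m^r\le2^{mr}e_m$ for $m\in\Z$ and $r\in\{r_0,r_1\}$. Then $\rho(\sum_mH_m)\lesssim\sum_m\Phi(2^m)e_m$.
\end{lem}

\begin{proof}
Choose $\delta>0$ with $(1+\delta)r_0<p_-$ and $(1-\delta)r_1>p_+$. If $\sum_mH_m>2^\mu$, then $H_m>c_\delta2^{\mu-\delta|\mu-m|}$ for some $m$. Hence
$$
\Big|\Big\{\sum_mH_m>2^\mu\Big\}\Big|\lesssim\sum_{m>\mu}2^{(1+\delta)r_0(m-\mu)}e_m+\sum_{m\le\mu}2^{-(1-\delta)r_1(\mu-m)}e_m.
$$
Multiply by $\Phi(2^\mu)\le\max(2^{p_-(\mu-m)},2^{p_+(\mu-m)})\Phi(2^m)$ and sum over $\mu$.
\end{proof}

\section{Main Theorems}\label{sec:main}

Fix $W\in\calA_{p,\infty}$ and the numbers $s,q_0,\varepsilon,\beta$ of Lemma \ref{lem:weights}. From now on $0<p_-\le p_+<s$.

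We give the positive definite matrices the metric
$$
\operatorname{dist}(A,B)=\sup_{v\ne0}\Big|\log\frac{|Av|}{|Bv|}\Big|=\log\max(\|AB^{-1}\|,\|BA^{-1}\|).
$$
Let $\calB$ be a maximal $1$-separated set. Closed balls centered at the identity are compact, and $A\mapsto(C^{-1}A^2C^{-1})^{1/2}$ is an isometry taking $C$ to the identity. So $\calB$ is countable, and the number of its points in any ball is bounded in terms of $d$ and the radius.

For each $R\in\calD$ choose $B_R\in\calB$ with $\operatorname{dist}(W_R,B_R)\le1$. For $B\in\calB$ and $\calU\subset\calD$ put
$$
w_B=\|WB^{-1}\|,\qquad E_B=\{x\colon\operatorname{dist}(W(x),B)\le\delta_0\},\qquad\calU^B=\{R\in\calU\colon B_R=B\}.
$$
By Lemma \ref{lem:weights}(i),(ii) and Chebyshev's inequality we can fix $\delta_0$ so that
\begin{equation}\label{eq:EB}
|R\cap E_{B_R}|\ge\tfrac34|R|\quad(R\in\calD),\qquad\sum_{B\in\calB}1_{E_B}\lesssim1.
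\end{equation}
The following lemma is what allows us to sum over $\calB$.

\begin{lem}\label{lem:overlap}
For $\calU\subset\calD$, $\tau\ge1$ and $1\le q<\infty$,
$$
\sum_B\int_{\sh_\tau\calU^B}w_B^s\lesssim\tau^{nq_0}|\sh\calU|,\qquad
\Big\|\sum_B1_{\sh_\tau\calU^B}\Big\|_{L^q}\lesssim\tau^{2n}|\sh\calU|^{1/q}.
$$
\end{lem}

\begin{proof}
Let $\chi_B$ be the indicator of $E_B\cap\sh\calU$. By \eqref{eq:EB} we have $1_{\sh_\tau\calU^B}\le2\tau^nM\chi_B$ and $\sum_B\chi_B\lesssim1_{\sh\calU}$. Since $w_B^s\in A_{q_0}$ uniformly and $w_B\lesssim1$ on $E_B$,
$$
\int(M\chi_B)^{q_0}w_B^s\lesssim\int\chi_Bw_B^s\lesssim\int\chi_B.
$$
Summing over $B$ gives the first estimate. The second follows from $1_{\sh_\tau\calU^B}\le4\tau^{2n}(M\chi_B)^2$ and the boundedness of $M$ on $L^{2q}(\ell^2)$.
\end{proof}

Given $F\ge0$ with $\rho(F)<\infty$, we form, as in \cite{CF}, the disjoint families
$$
\calU_m=\calU_m(F)=\big\{R\in\calD\colon|R\cap\{F>2^{m+1}\}|\le\tfrac12|R|<|R\cap\{F>2^m\}|\big\}.
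$$
If $R$ lies in no $\calU_m$, then $F=0$ on at least half of $R$. The $L^2$ bound of $M$ gives $|\sh\calU_m|\lesssim|\{F>2^m\}|$, and therefore
\begin{equation}\label{eq:Um}
\sum_m\Phi(2^m)|\sh\calU_m|\lesssim\rho(F).
\end{equation}

\begin{lem}\label{lem:synth}
There are $q_1\in[2,\infty)$ and $C_0>0$ with the following property. Let $\rho(F)<\infty$ and $\tau\ge1$. Suppose that the functions $H_{m,B}\ge0$ vanish outside $\sh_\tau\calU_m^B$ and satisfy $\|H_{m,B}\|_{L^{q_1}}\le2^m|\sh\calU_m^B|^{1/q_1}$. Then
$$
\rho\Big(\sum_{m,B}w_BH_{m,B}\Big)\lesssim\tau^{C_0}\rho(F).
$$
In particular,
\begin{equation}\label{eq:sup}
\rho\Big(\sup_{R\in\calD}1_R\|WW_R^{-1}\|\inf_RF\Big)\lesssim\rho(F).
\end{equation}
\end{lem}

\begin{proof}
Choose $q_1$ so large that $1/r_1:=2/q_1+1/s<1/p_+$. Pointwise,
$$
H_m:=\sum_Bw_BH_{m,B}\le\Big(\sum_B1_{\sh_\tau\calU_m^B}\Big)\Big(\sum_Bw_B^s1_{\sh_\tau\calU_m^B}\Big)^{1/s}\Big(\sum_BH_{m,B}^{q_1}\Big)^{1/q_1}.
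$$
Lemma \ref{lem:overlap} bounds the first two factors in $L^{q_1}$ and $L^s$. It also gives $\sum_B|\sh\calU_m^B|\lesssim|\sh\calU_m|$, which bounds the third factor in $L^{q_1}$. By H\"older's inequality,
$$
\|H_m\|_{L^r}\lesssim\tau^C2^m|\sh\calU_m|^{1/r}
$$
for $r=r_1$. As $H_m$ vanishes outside $\sh_\tau\calU_m$, \eqref{eq:shadow} gives the same bound for $r=p_-/2$, with a larger $C$. Now use Lemma \ref{lem:sum} and \eqref{eq:Um}.

For \eqref{eq:sup} take $H_{m,B}=2^m1_{\sh\calU_m^B}$. If $R\in\calU_m^B$, then $\inf_RF\le2^{m+1}$ and $\|WW_R^{-1}\|\sim w_B$. If $R$ lies in no $\calU_m$, then $\inf_RF=0$.
\end{proof}

For non-negative numbers $\lambda=(\lambda_R)_{R\in\calD}$ write $\Sigma\lambda=(\sum_R\lambda_R^21_R)^{1/2}$. We say that $F$ \emph{controls} $\lambda$ if, for every bounded measurable set $E$ of positive measure,
$$
\sum_{R\in\calD\colon|R\cap E|\ge|R|/2}\lambda_R^2|R|\le|E|\sup_EF^2.
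$$
For instance, $2\Sigma\lambda$ controls $\lambda$. For this choice of $F$ and for $\calA_p$ weights, estimates like \eqref{eq:square} below are proved in \cite{FR21} and \cite{BCHYY}.

\begin{lem}\label{lem:control}
Suppose that $F$ controls $\lambda$ and $\rho(F)<\infty$. Then $\lambda_R=0$ unless $R$ lies in some $\calU_m$. For $\calV\subset\calU_m$, $\tau\ge1$ and $2\le q<\infty$,
\begin{equation}\label{eq:JN}
\Big\|\Big(\sum_{R\in\calV}\lambda_R^21_{\tau R}\Big)^{1/2}\Big\|_{L^q}\lesssim_\tau2^m|\sh\calV|^{1/q}.
\end{equation}
Moreover,
\begin{equation}\label{eq:square}
\rho\Big(\Big(\sum_R\lambda_R^2\|WW_R^{-1}\|^21_{\tau R}\Big)^{1/2}\Big)+\rho(\Sigma\lambda)\lesssim_\tau\rho(F).
\end{equation}
\end{lem}

\begin{proof}
For the first claim take $E=R\cap\{F=0\}$. For finite $\calV'\subset\calU_m$ take $E=\sh\calV'\cap\{F\le2^{m+1}\}$ to get $\sum_{R\in\calV'}\lambda_R^2|R|\le4^{m+1}|\sh\calV'|$. This extends to infinite $\calV'$. Given $h\ge0$, apply it to $\calV'=\{R\in\calV\colon\fint_{\tau R}h>\alpha\}$ and integrate over $\alpha>0$. We get
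$$
\sum_{R\in\calV}\lambda_R^2\int_{\tau R}h\le4^{m+1}\tau^n\int_{\sh\calV}Mh,
$$
and \eqref{eq:JN} follows by duality with $L^{(q/2)'}$.

The first term in \eqref{eq:square} is bounded by Lemma \ref{lem:synth}, with $H_{m,B}$ a constant multiple of $(\sum_{R\in\calU_m^B}\lambda_R^21_{\tau R})^{1/2}$. The second term is the special case where $W$ is the identity.
\end{proof}

\begin{lem}\label{lem:Peetre}
Let $0<r\le\min(1,\varepsilon)$ and $j\in\Z^k$. Suppose that $|W\varphi_{j+l}*f|\le F$ for all $l\in\N^k$. If $L$ is large enough, then
$$
\sup_R|W_R\,\eta_j*f|\lesssim\inf_RM_rF,\qquad R\in\calD_j,\ \eta\in\calS_L.
$$
Consequently, if $\eta^j$, $j\in\Z^k$, is a bounded family in $\calS$ and $\lambda_R=\sup_R|W_R\,(\eta^j)_j*\psi_j*f|$ for $R\in\calD_j$, then
\begin{equation}\label{eq:discrete}
\rho(\Sigma\lambda)\lesssim\rho(g_Wf).
\end{equation}
\end{lem}

\begin{proof}
Let $x,y\in R$ and $A>n+n\beta$. Apply Lemma \ref{lem:ST} with exponent $r/2$ to $W_Rf(y+2^{-j}\cdot)$. This gives
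$$
|W_R\,\eta_j*f(y)|^{r/2}\lesssim\sum_{\nu\ge0}2^{(n-A)\nu}\fint_{2^\nu R}\|W_RW^{-1}\|^{r/2}F^{r/2}.
$$
By Cauchy--Schwarz and Lemma \ref{lem:weights}(ii),(iii), the average is at most $C2^{n\beta\nu}M_rF(x)^{r/2}$. The first claim follows.

For \eqref{eq:discrete} take $r<\min(1,\varepsilon,p_-)$ and a function $\varphi$ with $\widehat\varphi=1$ on $\prod_i\{|\xi_i|\le2\}$. Then $\varphi_{j+l}*\psi_j*f=\psi_j*f$, so $\lambda_R\lesssim\inf_RM_r(|W\psi_j*f|)$. Now use \eqref{eq:FS}.
\end{proof}

We next decompose $f$ into atoms. Fix an integer $K\ge1$. Choose $\vartheta^i\in C_c^\infty(B(0,1))$ whose Fourier transform has no zeros in $\{|\xi_i|\le2\}$, and put $\theta=\bigotimes_i\Delta_i^{K+1}\vartheta^i$. Choose a smooth $\zeta$ supported in $[3/5,5/3]$ with $\sum_{j\in\Z}\zeta(2^{-j}\cdot)=1$ on $(0,\infty)$. Define $\kappa\in\calS$ by $\widehat\kappa=\prod_i\zeta(|\xi_i|)/(\widehat\theta\,\widehat\psi)$. For $R\in\calD_j$ let
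\begin{equation}\label{eq:fR}
h_j=\kappa_j*\psi_j*f,\qquad f_R=\theta_j*(1_Rh_j),\qquad\lambda_R=\sup_R|W_Rh_j|.
\end{equation}
If $f$ vanishes weakly at infinity, then
\begin{equation}\label{eq:repr}
f=\lim_{J_k\to\infty}\cdots\lim_{J_1\to\infty}\sum_{|j_1|\le J_1,\dots,|j_k|\le J_k}\ \sum_{R\in\calD_j}f_R\qquad\text{in }\calS'.
\end{equation}
Indeed, the inner sum converges to $\theta_j*h_j$, because $h_j$ grows at most polynomially. In each parameter, the sum over $j_i$ is the difference of an approximate identity at scale $2^{-J_i}$ and one at scale $2^{J_i+1}$. If $f\in L^2$, all the limits exist in $L^2$.

\begin{lem}\label{lem:atom}
Suppose that $\rho(g_Wf)<\infty$, and let $F=2\Sigma\lambda$ with $\lambda$ as in \eqref{eq:fR}. Then $\rho(F)\lesssim\rho(g_Wf)$, and $f_R=0$ unless $R$ lies in some $\calU_m(F)$.

Let $\calV\subset\calU_m^B$ be finite, let $a=B\sum_{R\in\calV}f_R$ and let $2\le q<\infty$. Then $a\in C_c^\infty$ vanishes outside $\sh_3\calV$, and $\|a\|_{L^q}\lesssim2^m|\sh\calV|^{1/q}$. Moreover,
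$$
\sup_{\nu\in\Z^k}|\phi_\nu*a|\le\sum_{l\in\N^k}H^l,\qquad\|H^l\|_{L^q}\lesssim4^{-K|l|}2^m|\sh\calV|^{1/q},
$$
where $H^l$ vanishes outside $\sh_{5\cdot2^{|l|}}\calV$.
\end{lem}

\begin{proof}
The first assertions follow from \eqref{eq:discrete} and Lemma \ref{lem:control}. Write $a=\sum_j\theta_j*b_j$, where $b_j=\sum_{R\in\calV\cap\calD_j}1_RBh_j$. Since $|Bv|\sim|W_Rv|$ for $R\in\calV$, \eqref{eq:JN} gives
$$
X:=\Big\|\Big(\sum_j|b_j|^2\Big)^{1/2}\Big\|_{L^q}\lesssim2^m|\sh\calV|^{1/q}.
$$
So the bound for $a$ is \eqref{eq:LP}. Define
$$
H^l=\sup_\nu\Big|\phi_\nu*\sum_{j\colon(j-\nu)_+=l}\theta_j*b_j\Big|,
$$
with the positive part taken in each coordinate. In this sum $2^{-\nu_i}\le2^{l_i}2^{-j_i}$, which gives the support property.

For $I\subset\{1,\dots,k\}$ and $l'\in\{1,2,\dots\}^I$, let $H^{I,l'}$ be defined like $H^l$, but summing over all $j$ with $j_I=\nu_I+l'$. Write $\theta=\Delta_I^K\theta^I$, where $\Delta_I=\prod_{i\in I}\Delta_i$ and $\theta^I$ is again a tensor product of test functions with integral zero. For these $j$ we have $\phi_\nu*\theta_j=4^{-K|l'|}(\Delta_I^K\phi)_\nu*\theta_j^I$. Hence
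$$
H^{I,l'}\lesssim4^{-K|l'|}\sup_{\mu\in\Z^I}M\Big(\sum_{j\colon j_I=\mu}\theta_j^I*b_j\Big).
$$
Bound the supremum by the $\ell^q$ norm. The maximal theorem, \eqref{eq:LP} and $q\ge2$ give
$$
\|H^{I,l'}\|_{L^q}^q\lesssim4^{-K|l'|q}\sum_\mu\int\Big(\sum_{j\colon j_I=\mu}|b_j|^2\Big)^{q/2}\le4^{-K|l'|q}X^q.
$$
Finally, in each coordinate with $l_i=0$, write the sum over $j_i\le\nu_i$ as the full sum minus the terms $j_i=\nu_i+l_i'$ with $l_i'\ge1$. This shows that $H^l\le\sum H^{I,l'}$, where $I$ contains the support of $l$ and $l'$ agrees with $l$ on that support. Summing the geometric series completes the proof.
\end{proof}

\begin{thm}\label{thm:mod}
Let $W\in\calA_{p,\infty}$ and $0<p_-\le p_+<s$. If $f\in\calS'(\R^n;\CC^d)$ vanishes weakly at infinity, then
$$
\rho(N_W^+f)\sim\rho(N_Wf)\sim\rho(N_W^*f)\sim\rho(S_Wf)\sim\rho(g_Wf).
$$
\end{thm}

\begin{proof}
Fix $0<r<\min(1,\varepsilon,p_-)$. In each estimate we may assume that the right side is finite.

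\emph{Step 1: the maximal functions.} If $\eta\in\calS_L$, then every $D_t\eta$ is of the form $C\widetilde\eta_j$ with $\widetilde\eta\in\calS_L$ and $j\in\Z^k$. So Lemma \ref{lem:Peetre} gives
$$
N_W^*f\lesssim\sup_{R\in\calD}1_R\|WW_R^{-1}\|\inf_RM_r(N_W^+f).
$$
By \eqref{eq:sup} and \eqref{eq:FS}, $\rho(N_W^*f)\lesssim\rho(N_W^+f)$ for every choice of $\varphi$. When $\varphi$ is the heat kernel at time $1$, we have $N_W^+f\le N_Wf$. With \eqref{eq:trivial}, the first three quantities are comparable for every $\varphi$.

\emph{Step 2: $\rho(S_Wf)\lesssim\rho(N_Wf)$.} For $R\in\calD_j$ let
$$
T_R=R\times\prod_i(2n2^{-j_i},4n2^{-j_i}],\qquad
\sigma_R^2=\frac1{|R|}\iint_{T_R}|W_R\nabla_*u|^2\ud y\frac{\ud t}t.
$$
The sets $T_R$ partition $\R^n\times(0,\infty)^k$. If $x\in R$, then $T_R\subset\Gamma(x)$. If $T_R$ meets $\Gamma(x)$, then $x\in9nR$. Therefore
\begin{equation}\label{eq:Ssigma}
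\sum_R\sigma_R^21_{R\cap E_{B_R}}\lesssim(S_Wf)^2\lesssim\sum_R\sigma_R^2\|WW_R^{-1}\|^21_{9nR}.
\end{equation}
By \eqref{eq:square} it is enough to show that a multiple of $N_Wf$ controls $\sigma$.

Let $E$ be bounded, $\Lambda=\sup_EN_Wf$ and $\calV=\{R\in\calD\colon|R\cap E|\ge|R|/2\}$. Fix $B\in\calB$. If $R\in\calV^B$, then $|R\cap E\cap E_B|\ge|R|/4$ by \eqref{eq:EB}, and so $D_t\phi*1_{E\cap E_B}\gtrsim1$ on $T_R$. If $x\in E\cap E_B$, then $|Bu|\lesssim|W(x)u|\le\Lambda$ on $\Gamma(x)$. Lemma \ref{lem:Merryfield}, applied to $Bu$ and $E\cap E_B$, gives
$$
\sum_{R\in\calV^B}\sigma_R^2|R|\lesssim\Lambda^2|E\cap E_B|.
$$
By \eqref{eq:EB}, the sum over $B$ is at most $C\Lambda^2|E|$, as required.

\emph{Step 3: $\rho(g_Wf)\lesssim\rho(S_Wf)$.} By \eqref{eq:EB} and the first inequality in \eqref{eq:Ssigma}, a multiple of $S_Wf$ controls $\sigma$. Hence $\rho(\Sigma\sigma)\lesssim\rho(S_Wf)$.

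For $t\in(2n,4n]^k$, the symbol of $f\mapsto\nabla_*u(\cdot,t)$ is smooth, and its length is bounded below on the support of $\widehat\psi$. So $\psi*f=\sum_\alpha\eta^{t,\alpha}*(\nabla_*u)_\alpha(\cdot,t)$, where $\alpha$ runs over the components of $\nabla_*$ and the scalar functions $\eta^{t,\alpha}$ are bounded in $\calS$. Rescale this identity and average it in $t$. For $R\in\calD_j$ and any $A>0$, Cauchy--Schwarz and Lemma \ref{lem:weights}(iii) give
$$
\omega_R:=\sup_R|W_R\,\psi_j*f|\lesssim_A\sum_{R'\in\calD_j}(1+|2^j(c_R-c_{R'})|)^{-A}\sigma_{R'},
$$
where $c_R$ is the center of $R$. Taking $A>n/r$ and using $r<1$, we get
$$
\omega_R\lesssim\inf_RM_r\Big(\sum_{R'\in\calD_j}\sigma_{R'}1_{R'}\Big).
$$
Since $(g_Wf)^2\le\sum_R\omega_R^2\|WW_R^{-1}\|^21_R$, the estimates \eqref{eq:square} and \eqref{eq:FS} show that $\rho(g_Wf)\lesssim\rho(\Sigma\omega)\lesssim\rho(\Sigma\sigma)$.

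\emph{Step 4: $\rho(N_W^+f)\lesssim\rho(g_Wf)$.} By Step 1 we may take $\varphi=\phi$. Use \eqref{eq:fR} with $(2K-1)p_->C_0$, where $C_0$ is from Lemma \ref{lem:synth}. By Fatou's lemma, $\rho(N_W^+\,\cdot\,)$ is lower semicontinuous along sequences converging in $\calS'$. In view of \eqref{eq:repr}, it suffices to estimate $f_\calF=\sum_{R\in\calF}f_R$ uniformly over finite $\calF\subset\calD$.

Let $H^l_{m,B}$ be the functions of Lemma \ref{lem:atom} for $\calV=\calF\cap\calU_m^B$. Then
$$
N_W^+f_\calF\le\sum_l\sum_{m,B}w_BH^l_{m,B}\le2^k\sup_l2^{|l|}\sum_{m,B}w_BH^l_{m,B}.
$$
Lemma \ref{lem:synth}, with $\tau=5\cdot2^{|l|}$, gives
$$
\rho(N_W^+f_\calF)\lesssim\sum_l2^{(1-2K)p_-|l|}2^{C_0|l|}\rho(F)\lesssim\rho(g_Wf).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GS}]
Since $s>p$, we can take $p_-=p_+=p$ in Theorem \ref{thm:mod}.
\end{proof}

\begin{rem}\label{rem:vanish}
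Only Step 4 uses the vanishing at infinity. There some assumption is necessary, because square functions annihilate constants.
\end{rem}

We record a consequence for \emph{smooth Marcinkiewicz multipliers}. These are the Fourier multipliers whose symbols satisfy $|\partial_{\xi_1}^{\alpha_1}\cdots\partial_{\xi_k}^{\alpha_k}\mathfrak m(\xi)|\le C_\alpha\prod_i|\xi_i|^{-|\alpha_i|}$ for all $\alpha$. The statement contains an inequality of Coifman--Fefferman type.

\begin{thm}\label{thm:mult}
Let $T$ be a smooth Marcinkiewicz multiplier, $p\in(0,\infty)$ and $W\in\calA_{p,\infty}$. For $f\in L^2(\R^n;\CC^d)$,
$$
\|WTf\|_{L^p}\le\|Tf\|_{H^p(W)}\lesssim\|f\|_{H^p(W)}\lesssim\|M_W(Wf)\|_{L^p}.
$$
In particular, $T$ is admissible.
\end{thm}

\begin{proof}
The first inequality holds because $|Wh|\le N_Wh$ almost everywhere for $h\in L^2$, and the last one is \eqref{eq:trivial}. We have $\psi_j*Tf=(\eta^j)_j*\psi_j*f$ for a bounded family $\eta^j$ in $\calS$. So \eqref{eq:square} and \eqref{eq:discrete} give $\|g_WTf\|_{L^p}\lesssim\|g_Wf\|_{L^p}$, and Theorem \ref{thm:GS} gives the middle inequality. For (T1) take $d=1$, $p=q$ and $W=w^{1/q}$. For (T2) take $W=1$.
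\end{proof}

\subsection{Endpoint estimates with matrix $\calA_1$ weights}\label{sec:end}
Let $W\in\calA_1$. We use the preceding results with $p=1$, so that $s>1$. We now have in addition
\begin{equation}\label{eq:A1}
\|W_RW(y)^{-1}\|\lesssim1\quad\text{for almost every }y\in R.
\end{equation}
By Lemma \ref{lem:weights}(i), it follows that $(\fint_Rw_B^s)^{1/s}\lesssim\|W_RB^{-1}\|\lesssim w_B(y)$ for such $y$. Hence $w_B^{s_1}\in A_1$ uniformly in $B$, where $s_1=(1+s)/2$.

\begin{lem}\label{lem:T}
Let $T$ be admissible. There are $0<r_0<1<r_1$ such that, whenever $r_0<p_-\le p_+<\min(r_1,s)$,
$$
\rho(|WTf|)\lesssim\rho(N_Wf),\qquad f\in L^2(\R^n;\CC^d).
$$
\end{lem}

\begin{proof}
Choose $\alpha,\gamma>0$ with $\alpha+1/s_1+\gamma=1$ and $\gamma<(1-p_0)\alpha$. Define $q$, $r_0$ and $r_1$ by
$$
p_0\alpha+\frac q{s_1}+2\gamma=1,\qquad
\frac1{r_0}=\alpha+\frac1{s_1}+\frac{2\gamma}{p_0},\qquad
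\frac1{r_1}=\alpha+\frac1{s_1}+\frac\gamma2.
$$
Then $r_0<1<r_1$. Also $q>1$, since $(q-1)/s_1=(1-p_0)\alpha-\gamma$.

Assume that $\rho(N_Wf)<\infty$, and use \eqref{eq:fR} with $K>n/p_0$. By Theorem \ref{thm:mod}, the function $F$ of Lemma \ref{lem:atom} satisfies $\rho(F)\lesssim\rho(N_Wf)$. The limits in \eqref{eq:repr} exist in $L^2$. By the $L^2$ continuity of $T$ and Fatou's lemma, it suffices to estimate $Tf_\calF$ for finite sums $f_\calF=\sum_{R\in\calF}f_R$. We have
$$
|WTf_\calF|\le\sum_m2^m\sum_Bw_B|Ta_{m,B}|,\qquad a_{m,B}=2^{-m}B\sum_{R\in\calF\cap\calU_m^B}f_R.
$$
By Lemma \ref{lem:sum} and \eqref{eq:Um}, it remains to prove that
\begin{equation}\label{eq:goal}
\int\Big(\sum_Bw_B|Ta_{m,B}|\Big)^r\lesssim|\sh\calU_m|,\qquad r\in\{r_0,r_1\}.
\end{equation}

Fix $m$ and drop it from the notation. Lemmas \ref{lem:atom} and \ref{lem:overlap} give
\begin{equation}\label{eq:aB}
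\sum_B\int|a_B|^{\tilde q}\lesssim\sum_B|\sh\calU^B|\lesssim|\sh\calU|,\qquad2\le\tilde q<\infty.
\end{equation}
We estimate the three functions
$$
X=\sum_B|Ta_B|^{p_0},\qquad Y=\sum_Bw_B^{s_1}|Ta_B|^q,\qquad Z=\sum_B|Ta_B|^2.
$$
For $X$, use (T2) and the unweighted case of Theorem \ref{thm:GS}. Then apply Lemma \ref{lem:atom} in $L^2$, H\"older's inequality and \eqref{eq:shadow}. This gives
$$
\int X\lesssim\sum_B\int\sup_\nu|\phi_\nu*a_B|^{p_0}\lesssim\sum_B\sum_l4^{(n-Kp_0)|l|}|\sh\calU^B|\lesssim|\sh\calU|.
$$
For $Y$, use (T1), Young's inequality, Lemma \ref{lem:overlap} and \eqref{eq:aB}:
$$
\int Y\lesssim\sum_B\int w_B^{s_1}|a_B|^q\le\sum_B\int_{\sh_3\calU^B}w_B^s+\sum_B\int|a_B|^{qs/(s-s_1)}\lesssim|\sh\calU|.
$$
For $Z$, note first that $Z^{p_0/2}\le X$. Moreover, the $L^4$ bound of $T$ extends to $L^4(\ell^2)$ by the Marcinkiewicz--Zygmund theorem. Thus
$$
\int Z^2\lesssim\int\Big(\sum_B|a_B|^2\Big)^2\le\int\Big(\sum_B1_{\sh_3\calU^B}\Big)^4+\sum_B\int|a_B|^8\lesssim|\sh\calU|.
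$$

H\"older's inequality for the sum over $B$ gives $\sum_Bw_B|Ta_B|\le X^\alpha Y^{1/s_1}Z^\gamma$. Now apply H\"older's inequality in $x$, with $X$ and $Y$ in $L^1$. Placing $Z$ in $L^{p_0/2}$ gives \eqref{eq:goal} for $r_0$, and placing it in $L^2$ gives \eqref{eq:goal} for $r_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:end}]
The $H^1(W)$ estimate is Lemma \ref{lem:T} with $p_-=p_+=1$.

For the weak type estimate we may assume that $\lambda=1$. Fix $r_0<p_-<1<p_+<\min(r_1,s)$ and let $h=Wf$. Every rectangle containing $x$ lies in $3R$ for some $R\in\calD$ of comparable measure with $x\in R$. So \eqref{eq:A1} and Lemma \ref{lem:weights}(iii) give
$$
M_Wh\lesssim\sup_{R\in\calD}1_R\|WW_R^{-1}\|\fint_{3R}|h|\le\sup_{R\in\calD}1_R\|WW_R^{-1}\|\inf_RM|h|.
$$
By Lemma \ref{lem:T}, \eqref{eq:trivial} and \eqref{eq:sup},
$$
|\{|WTf|>1\}|+|\{M_Wh>1\}|\le\rho(|WTf|)+\rho(M_Wh)\lesssim\rho(M_Wh)\lesssim\rho(M|h|).
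$$
Finally, \eqref{eq:JMZ} gives
$$
\rho(M|h|)\lesssim\sum_{m\in\Z}\Phi(2^m)2^{-m}\log^{k-1}(e+2^{-m})\int|h|\log^{k-1}(e+|h|),
$$
and the series converges because $p_-<1<p_+$.
\end{proof}

\begin{rem}\label{rem:sharp}
The classical example shows that the logarithm in Theorem \ref{thm:end} is optimal. Let $n_i=1$, $d=1$, $W=1$ and $f=1_{[0,1]^k}$, and let $T$ be the $k$-fold tensor product of the Hilbert transform. Both $|Tf(x)|$ and $Mf(x)$ are comparable to $(x_1\cdots x_k)^{-1}$ on $(2,\infty)^k$. For small $\lambda$, their level sets therefore have measure at least $c\lambda^{-1}\log^{k-1}(1/\lambda)$. We make no claim about the optimal dependence of our constants on the characteristic of $W$ or on $d$.
\end{rem}

\end{document}
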